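# Who Speaks First: The Optimal Size of Inclusion–Exclusion Sieves

Claude

*Autonomous unpublished manuscript*

## Abstract

Anyone who pools overlapping sources must avoid counting the same thing twice. Inclusion–exclusion does this exactly, and its partial sums give alternating upper and lower bounds, but for $n$ sets it has $2^n-1$ terms. Goaoc, Matoušek, Paták, Safernová and Tancer showed that $m^{O(\log^2 n)}$ terms with coefficients $\pm1$ suffice when the Venn diagram has $m$ nonempty regions, and asked whether polynomially many suffice. We settle this question for *sieves*: formulas that keep the signs and the alternating bounds of the classical one. This class contains their construction and every abstract tube. The optimal worst-case size of a sieve is $m^{\ln\ln m\pm O(1)}$, so the answer for sieves is no. Our upper bound recursively applies a decomposition resembling the residual-signal decomposition of Srinivasan, Karger, Bakker and Chen, choosing a new order of the sources at each step. It also improves the best bound for unrestricted formulas, where the polynomial question remains open, and it bounds the Möbius function of every $m$-element lattice by $m^{\ln\ln m+O(1)}$.

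## 1 Introduction

Forecasters read the same reports, the failure modes of a machine share components, and the balls in a molecular model overlap. In each case, adding up individual contributions overstates the total. The classical correction subtracts pairwise overlaps, adds back triple overlaps, and so on. It is exact, and it can be stopped early, since its partial sums are alternately upper and lower bounds (the Bonferroni inequalities). Its drawback is its exponential length.

Often only a small number $m$ of the possible patterns of overlap actually occur. Goaoc et al. (2015) proved that there is then a formula with $m^{O(\log^2 n)}$ terms and coefficients $\pm1$. They also gave examples in which the absolute values of the coefficients must sum to $\Omega(m^{2-\varepsilon})$, and they asked whether a polynomial upper bound holds. How large must the correction for double-counting be?

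We state this question in the model of overlapping information in Srinivasan et al. (2025). There, experts speak in sequence, and an explanation lets the listener isolate each expert's *residual signal*, the part that no earlier speaker knew. Residuals can be added without double-counting. Extracting a residual is itself an inclusion–exclusion problem, in which the earlier speakers may be put in a different order. We use this freedom recursively. An expert who accounts for many of the remaining patterns is moved forward in the order. Once the first few experts account for every pattern, the others are dropped.

After $s$ steps of this recursion, only about $m^{1/s}\log m$ experts remain. The exponents $1/s$ form a harmonic sum, which produces the exponent $\ln\ln m$. We then show that the same sum is unavoidable for every *sieve*, meaning every formula with the classical signs that satisfies the Bonferroni inequalities.

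Our main contribution is therefore a pair of bounds that match up to a polynomial factor. For $4\log m\le n\le m$, the optimal worst-case size of a sieve is

$$m^{\ln\ln(n/\log m)\pm O(1)}.$$

The upper bound is attained by a deterministic algorithm, with all coefficients $\pm1$. The lower bound rules out polynomial-size abstract tubes, which are the kind of formula that Goaoc et al. construct. It does not cover formulas that give up the classical signs or the Bonferroni inequalities. For those, we reduce the exponent in the upper bound from $O(\log^2 n)$ to $\ln\ln n+O(1)$, but we do not decide whether a constant exponent is possible.

**Outline.** Section 2 discusses earlier work, and Section 3 defines residuals and sieves. Section 4 constructs small sieves, and Section 5 proves the matching lower bound. Section 6 gives further consequences, and Section 7 lists open questions. The appendix contains the longer proofs.

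## 2 Related Work

**Aggregation with Overlapping Information.** Babichenko and Garber (2021) study forecasters who see overlapping pieces of evidence. Srinivasan et al. (2025) index such pieces by the set of experts who hold them. They show that the Bayesian aggregate is obtained by summing residual signals, and they express each residual by an exponentially long alternating sum. We take the language of atoms, shared signals and residuals from their model. They do not consider the size of the alternating sum.

**Short Inclusion–Exclusion Formulas.** The closest work is Goaoc et al. (2015), whose bounds are, to our knowledge, the best previously known for general set systems. Their upper bound uses a single random order of the sets. Cancelling terms by means of a fixed order goes back to Whitney (1932), and it also underlies the resolution of Lyubeznik (1988). Our order changes from branch to branch.

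**Abstract Tubes.** Naiman and Wynn (1992, 1997) obtain short formulas from simplicial complexes and show that these formulas satisfy the Bonferroni inequalities. Edelsbrunner (1995) treats unions of balls, and Dohmen (2003) develops the theory and its applications to reliability. We know of no earlier superpolynomial lower bound in terms of $m$ for abstract tubes.

**Möbius Functions and Sparse Polynomials.** Stanley (2012, Chapter 3, exercises) asks how large the Möbius function of an $m$-element lattice can be; see also Ziegler (1991). Subspace lattices give $m^{2-\varepsilon}$, and the upper bounds known to us are quasi-polynomial. Arguments that halve the number of patterns at each step, such as the partial identification method of Wigderson and Yehudayoff (2016), lead to bounds of the form $m^{O(\log m)}$. Lovett and Zhang (2015) obtain a doubly logarithmic exponent for a different question, about the effect of noise on sparse functions.

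**Techniques.** Our promotion rule is the greedy covering step (Lovász, 1975), run at many thresholds at once. Separating popular elements from a well-spread remainder is familiar from work on sunflowers (Alweiss et al., 2021). Reducing an inclusion–exclusion question to a univariate polynomial, as our lower bound does, goes back to Linial and Nisan (1990).

## 3 Model

We write $\log$ for the base-two logarithm and $\ln$ for the natural logarithm. All implicit constants are absolute.

### 3.1 Setup

There are $n$ experts, indexed by $[n]$. An *overlap structure* is a family $\mathcal V$ of at most $m$ nonempty subsets of $[n]$, called *patterns*. Each pattern $v$ carries a real number $Z_v$, the atom of information held by exactly the experts in $v$. The *shared signal* of $S\subseteq[n]$ is

$$X_S=\sum_{v\in\mathcal V:\;v\supseteq S}Z_v .$$

In particular, $X_\emptyset$ is the total, with every atom counted once.

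This includes the usual setting of sets $E_1,\dots,E_n$ and a finite measure. The patterns are the nonempty regions of the Venn diagram, and $Z_v$ is the measure of region $v$. Then $X_\emptyset$ is the measure of the union, and for $S\ne\emptyset$, $X_S$ is the measure of $\bigcap_{i\in S}E_i$. Every overlap structure arises in this way, by taking $E_i=\{v\in\mathcal V:i\in v\}$.

**Definition 1 (Residuals).** For disjoint $S,A\subseteq[n]$, let

$$W(S,A)=\sum_{v\in\mathcal V:\;v\supseteq S,\ v\cap A=\emptyset}Z_v .$$

This is the information shared by everyone in $S$ and known to nobody in $A$. The residual signal of expert $t$ in Srinivasan et al. (2025) is $W(\{t\},\{1,\dots,t-1\})$.

**Observation 1 (Properties of residuals).**

1. **Expansion.** Order $A$ arbitrarily, and let $A_{<j}$ be the set of members that precede $j$. Then
$$W(S,A)=X_S-\sum_{j\in A}W(S\cup\{j\},A_{<j}).$$
To see this, classify the patterns that contain $S$ and meet $A$ by their first member in $A$.
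2. **Pruning.** Let $A'\subseteq A$. If every pattern that contains $S$ and meets $A$ also meets $A'$, then $W(S,A)=W(S,A')$.
3. **Positivity.** If all atoms are nonnegative, then so are all residuals.

**Example 1.** Let $\mathcal V=\{\{1\},\{3\},\{1,2\},\{2,3\},\{1,2,3\}\}$. Expanding $W(\emptyset,[3])=0$ gives

$$X_\emptyset=X_{\{1\}}+W(\{2\},\{1\})+W(\{3\},\{1,2\}).$$

Whatever expert 3 shares with expert 1 is also known to expert 2, so the last residual equals $W(\{3\},\{2\})$. Expanding again gives

$$X_\emptyset=X_{\{1\}}+X_{\{2\}}+X_{\{3\}}-X_{\{1,2\}}-X_{\{2,3\}} .$$

### 3.2 Formulas and Sieves

An *inclusion–exclusion formula* for $\mathcal V$ is an identity $X_\emptyset=\sum_{S\neq\emptyset}\alpha_SX_S$ that holds for all values of the atoms. Its *size* is $1+\sum_{S\ne\emptyset}|\alpha_S|$. When the nonzero coefficients are $\pm1$, the size is the number of terms in the identity.

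**Definition 2 (Sieves).** A *sieve* for $\mathcal V$ is a collection of weights $a_S\ge0$, for $S\subseteq[n]$, with $a_\emptyset=1$ and

$$R_r(v):=(-1)^r\sum_{S\subseteq v,\ |S|\le r}(-1)^{|S|}a_S\ \ge\ 0\qquad\text{for all }v\in\mathcal V\text{ and }r\ge0 .$$

Its size is $\sum_Sa_S$.

Equivalently, for all nonnegative atoms, the partial sum $\sum_{1\le|S|\le r}(-1)^{|S|+1}a_SX_S$ is at least $X_\emptyset$ when $r$ is odd and at most $X_\emptyset$ when $r$ is even. The classical formula is the sieve in which every weight is $1$.

**Observation 2 (Sieves are exact, and the next term bounds the error).** By definition,

$$R_r(v)+R_{r+1}(v)=\sum_{S\subseteq v,\ |S|=r+1}a_S .$$

Both terms on the left are nonnegative, so

$$0\le R_r(v)\le\sum_{S\subseteq v,\ |S|=r+1}a_S .\tag{1}$$

Taking $r=n$ gives $R_n(v)=0$. Hence every sieve is an inclusion–exclusion formula, with $\alpha_S=(-1)^{|S|+1}a_S$.

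An *abstract tube* for $\mathcal V$ is a simplicial complex $\Delta$ on $[n]$ whose induced subcomplex on every pattern is contractible. The next fact is due to Naiman and Wynn (1997).

**Observation 3 (Abstract tubes are sieves).** Let $a_S=1$ for $S\in\Delta$, and $a_S=0$ otherwise. The augmented rational chain complex of the subcomplex induced on $v$ is exact. By rank–nullity and induction on $r$, $R_r(v)$ is the rank of the boundary map on its faces with $r+1$ vertices. Thus $R_r(v)\ge0$.

Let $\Psi(n,m)$ be the maximum, over overlap structures with $n$ experts and at most $m$ patterns, of the minimum size of a sieve. In Sections 4 and 5 we assume that $m\ge2$ and $2\log m\le n\le m$, and we write

$$L=\log m,\qquad \Gamma=\lfloor\log(n/L)\rfloor .$$

Then $1\le\Gamma\le L$.

These assumptions lose nothing. If $n<2\log m$, the classical formula has size at most $m^2$. If $n>m$, choose $m$ experts who together meet every pattern. A sieve for the traces of the patterns on these experts is also a sieve for $\mathcal V$.

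## 4 Constructing Small Sieves

We first show that every way of expanding and pruning residuals yields a sieve. We then give a rule for ordering the experts that keeps this sieve small.

### 4.1 Residual Trees

A *residual tree* has nodes labelled by pairs $(S,A)$, and its root is $(\emptyset,[n])$. We call $A$ the *list* of the node. At each node, we prune the list to some $A'$ permitted by Observation 1 and choose an order on $A'$. The children of the node are $(S\cup\{j\},A'_{<j})$ for $j\in A'$. Lists shrink along every edge, so the tree is finite. The depth of a node is $|S|$.

**Lemma 1 (Residual trees give sieves).** Distinct nodes of a residual tree have distinct sets $S$. Giving these sets weight $1$, and all other sets weight $0$, defines a sieve. Moreover, a node whose pruned list has $B$ members has at most $\binom Bi$ descendants exactly $i$ levels below it.

*Proof.* If one node is an ancestor of another, their sets have different sizes. Otherwise, they lie in the subtrees of two children $j<j'$ of a common node. Every set in the subtree of $j'$ contains $j'$, and no set in the subtree of $j$ does.

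Starting from $W(\emptyset,[n])=0$, prune and expand all nodes of depth at most $r$. This gives

$$(-1)^r\sum_{\text{nodes of depth}\,\le r}(-1)^{|S|}X_S=\sum_{\text{nodes of depth }r+1}W(S,A).$$

Set $Z_v=1$ and all other atoms to zero. The left side becomes $R_r(v)$, and the right side is nonnegative.

Finally, the children of the node have lists of sizes $0,1,\dots,B-1$, and pruning can only shorten them. The last claim follows by induction on $i$, because $\sum_{t=0}^{B-1}\binom t{i-1}=\binom Bi$. ∎

### 4.2 Choosing Who Speaks First

Every expert in a list carries a *rank* in $\{1,\dots,\Gamma,\infty\}$. At the root all ranks are $\infty$, and each child inherits the final ranks of its parent. At a node $(S,A)$, for $1\le\gamma\le\Gamma$, define

$$P_\gamma=\{j\in A:\operatorname{rank}(j)\le\gamma\},\qquad U_\gamma=\{v\in\mathcal V:\ v\supseteq S,\ v\cap A\ne\emptyset,\ v\cap P_\gamma=\emptyset\}.$$

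The patterns in $U_\gamma$ are exactly those that prevent us from pruning the list to $P_\gamma$. These sets are updated whenever the ranks or the list change. Each node is processed as follows.

1. **Promote.** While there are $\gamma$ and $j\in A$ such that $U_\gamma\neq\emptyset$ and $j$ belongs to at least $2^{-\gamma}|U_\gamma|$ patterns of $U_\gamma$, set the rank of $j$ to $\gamma$.
2. **Prune.** If some $U_\gamma$ is empty, take the least such $\gamma$ and replace the list by $P_\gamma$.
3. **Expand.** Order the list by nondecreasing rank, breaking ties arbitrarily, and create the children.

An expert promoted to rank $\gamma$ lies in a pattern of $U_\gamma$, so that expert was not in $P_\gamma$. Every promotion therefore lowers a rank, and Step 1 terminates. Step 2 is a permitted pruning, so the procedure builds a residual tree.

**Lemma 2 (Deep nodes have short lists).** Let $1\le\gamma\le\Gamma$. At every node of depth at least $\lceil L/\gamma\rceil$, the pruned list has at most $2^{\gamma+1}L$ members.

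*Proof.* We follow $U_\gamma$ along a path from the root. A promotion cannot enlarge it. Pruning does not change the family of patterns that contain $S$ and meet the list. It either leaves $P_\gamma$ unchanged or makes $P_\gamma$ the whole list, so it cannot enlarge $U_\gamma$ either.

Now consider the passage to the child $j$. Since the list is ordered by rank, $P_\gamma$ is an initial segment of it. There are two cases.

- If $j\in P_\gamma$, every member of the child's list has rank at most $\gamma$. The child's $U_\gamma$ is then empty.
- If $j\notin P_\gamma$, the child's list contains all of $P_\gamma$. Every pattern in the child's $U_\gamma$ then belongs to the parent's $U_\gamma$ and contains $j$.

Step 1 has terminated at the parent. Hence the child's $U_\gamma$ is either empty or strictly smaller than $2^{-\gamma}$ times the parent's. Initially $|U_\gamma|\le m=2^L$, so $U_\gamma$ is empty from depth $\lceil L/\gamma\rceil$ onward. At these nodes, the pruned list is contained in $P_\gamma$.

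It remains to bound $|P_\gamma|$. A promotion to rank $g$ requires $U_g\ne\emptyset$ and multiplies $|U_g|$ by at most $1-2^{-g}$. Since $U_g$ never grows, a path from the root contains at most $1+2^g\ln m$ such promotions. Every member of $P_\gamma$ was promoted on this path to some rank $g\le\gamma$. Therefore

$$|P_\gamma|\le\sum_{g=1}^{\gamma}(1+2^g\ln m)\le\gamma+2^{\gamma+1}L\ln2\le2^{\gamma+1}L,$$

where the last step uses $\gamma\le2^{\gamma+1}/4$ and $L\ge1$. ∎

### 4.3 The Size of the Sieve

Lemma 2 controls the lists at every depth, and Lemma 1 converts this into a count of nodes. The calculation is in the appendix.

**Theorem 1 (Every overlap structure has a small sieve).** Every overlap structure with $n$ experts and at most $m$ patterns has a sieve with weights in $\{0,1\}$ and size at most $m^{\ln\Gamma+O(1)}$. Given $\mathcal V$, such a sieve can be computed deterministically in time $m^{\ln\Gamma+O(1)}$.

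Together with the reductions at the end of Section 3, this gives a formula with coefficients $\pm1$ and $m^{\ln\ln\min\{n,m\}+O(1)}$ terms for all $n,m\ge3$.

## 5 A Matching Lower Bound

Our hard overlap structure contains random patterns at many different densities. Patterns of density $2^{-\gamma}$ can imitate independent sampling on all sets of up to about $L/\gamma$ experts. We show that they force a sieve to put substantial weight on sets of that size, and that these requirements multiply across densities.

### 5.1 The Dominant Order

Fix a sieve, and let $F_s=\sum_{|S|=s}a_S$ be its weight at order $s$. For an integer $\gamma\ge0$, define

$$\varphi(\gamma)=\max_{0\le s\le n}F_s\,2^{-\gamma s}.$$

Let $\sigma(\gamma)$ be an index attaining this maximum. We call it the *dominant order* at density $2^{-\gamma}$.

**Observation 4 (Dominant orders add up).** We have $\varphi(\gamma)\ge F_0=1$. For $\gamma\ge1$, using the index $\sigma(\gamma)$ in the definition of $\varphi(\gamma-1)$ gives $\varphi(\gamma-1)\ge2^{\sigma(\gamma)}\varphi(\gamma)$. Hence, for every $G\ge1$,

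$$\log\sum_Sa_S\ \ge\ \log\varphi(0)\ \ge\ \sum_{\gamma=1}^G\sigma(\gamma).\tag{2}$$

It therefore suffices to make each dominant order large.

**Definition 3 (Tests).** A *$(\beta,D)$-test* is a nonempty finite multiset of nonempty subsets of $[n]$ with the following property. For every $S$ with $|S|\le D$, the fraction of members that contain $S$ lies between $(1-2^{-6D})\beta^{|S|}$ and $(1+2^{-6D})\beta^{|S|}$.

**Lemma 3 (Tests force a large dominant order).** Let $\gamma,\kappa\ge1$ and $D\ge2$ be integers, and put $b=2^{-\gamma-\kappa}$ and $d=D-1$. Suppose that, for each $i=0,\dots,d$, the family $\mathcal V$ contains all members of a $\big((1+i/d)b,\,D\big)$-test. Then every sieve for $\mathcal V$ satisfies

$$\sigma(\gamma)\ge(1-6/\kappa)D .$$

*Proof.* Put $x_i=1+i/d$ and $\eta=2^{-6D}$, and define

$$Q(x)=\sum_{s=0}^d(-1)^sF_sb^sx^s,\qquad T=\sum_{s=0}^dF_sb^s .$$

Thus $T$ is the sum of the absolute values of the coefficients of $Q$.

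Average (1), with $r=d$, over the members of the $i$-th test. Since the weights $a_S$ are nonnegative and $x_i\le2$,

$$|Q(x_i)|\le\eta\sum_{s=0}^dF_s(bx_i)^s+(1+\eta)F_D(bx_i)^D\le\eta\,2^dT+2^{d+2}F_Db^D.\tag{3}$$

Next, recover $Q$ by Lagrange interpolation at $x_0,\dots,x_d$. The absolute values of the coefficients of $\prod_{j\ne i}(x-x_j)$ sum to at most $3^d$, and $\prod_{j\ne i}|x_i-x_j|=i!\,(d-i)!/d^d$. Hence

$$T\le\sum_{i=0}^d\frac{3^dd^d}{i!\,(d-i)!}\,|Q(x_i)|\le\frac{6^dd^d}{d!}\max_i|Q(x_i)|\le(6e)^d\max_i|Q(x_i)| .$$

Substituting (3) and using $12e<2^6$ gives $T\le T/2+2^{6d+2}F_Db^D$. Therefore

$$T\le2^{6D}F_Db^D.\tag{4}$$

Write $\sigma=\sigma(\gamma)$. If $\sigma\ge D$, the claim holds. Otherwise $F_\sigma b^\sigma\le T$, and the maximality of $\sigma$ gives

$$F_Db^D\le2^{-\kappa(D-\sigma)}F_\sigma b^\sigma\le2^{-\kappa(D-\sigma)}\,T .$$

Since $T\ge1$, comparing this with (4) yields $\kappa(D-\sigma)\le6D$. ∎

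### 5.2 The Optimal Size

In the appendix, we construct the tests by random sampling, with $\kappa\approx\sqrt\gamma$ and $D\approx L/\gamma$. All of them together use at most $m$ patterns. Lemma 3 and inequality (2) then give the following result.

**Theorem 2 (Some overlap structures have only large sieves).** There is an overlap structure with $n$ experts and at most $m$ patterns for which every sieve has size at least $m^{\ln\Gamma-O(1)}$.

Combining the two bounds gives our main theorem.

**Theorem 3 (The optimal size of a sieve).** There is an absolute constant $C$ such that, for all $m\ge2$ and $2\log m\le n\le m$,

$$m^{\ln\Gamma-C}\ \le\ \Psi(n,m)\ \le\ m^{\ln\Gamma+C},\qquad\Gamma=\Big\lfloor\log\frac n{\log m}\Big\rfloor .$$

In particular, $\sup_n\Psi(n,m)=m^{\ln\ln m\pm O(1)}$. Moreover, there are systems of $m$ sets, with at most $m$ nonempty Venn regions, for which every abstract tube has at least $m^{\ln\ln m-O(1)}$ faces.

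*Proof.* The displayed bounds are Theorems 1 and 2. For $n=m$, we have $\ln\Gamma=\ln\ln m\pm O(1)$. Values of $n$ outside the stated range are covered by the reductions at the end of Section 3. The statement about abstract tubes follows from Theorem 2 with $n=m$ and Observation 3. ∎

## 6 Further Consequences

The results in this section use only the exactness and the size of the formula in Theorem 1.

**Möbius Functions of Lattices.** For Stanley's question, we obtain an upper bound whose exponent is doubly logarithmic.

**Theorem 4 (Lattices have small Möbius functions).** Every lattice $\Lambda$ with $m\ge3$ elements and least element $\hat0$ satisfies

$$\sum_{y\in\Lambda}|\mu(\hat0,y)|\le m^{\ln\ln m+O(1)} .$$

*Proof.* Let the experts be the elements of $\Lambda\setminus\{\hat0\}$. Let the patterns be the sets $v_x=\{j:\hat0<j\le x\}$ for $x\ne\hat0$. Take the sieve of Theorem 1, and define

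$$g(y)=\sum_{S:\ \bigvee S=y}(-1)^{|S|}a_S .$$

We have $\bigvee S\le x$ exactly when $S\subseteq v_x$. By Observation 2, $\sum_{y\le x}g(y)=0$ for $x\neq\hat0$, and $g(\hat0)=1$. These equations define the Möbius function, so $g(y)=\mu(\hat0,y)$. Finally, $\sum_y|g(y)|\le\sum_Sa_S$. ∎

**Sparse Polynomials.** The same bound limits how much cancellation a bounded polynomial can contain, however many variables it has.

**Theorem 5 (Bounded sparse polynomials have small coefficients).** Let $p(x)=\sum_Mc_M\prod_{i\in M}x_i$ be a real multilinear polynomial with at most $m$ nonzero coefficients, where $m\ge3$. If $|p|\le1$ on $\{0,1\}^n$, then $\sum_M|c_M|\le m^{\ln\ln m+O(1)}$.

*Proof.* Fix $M^*$ with $c_{M^*}\ne0$, and let the experts be the members of $M^*$. For each $M\subsetneq M^*$ with $c_M\neq0$, include the pattern $M^*\setminus M$ with atom $c_M$. For $S\subseteq M^*$, let $x^S$ be the indicator vector of $M^*\setminus S$. Then $p(x^S)=X_S$ for $S\ne\emptyset$, and $p(x^\emptyset)=X_\emptyset+c_{M^*}$.

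The sieve of Theorem 1 satisfies $\sum_S(-1)^{|S|}a_SX_S=0$. Hence

$$c_{M^*}=\sum_S(-1)^{|S|}a_S\,p(x^S),$$

so $|c_{M^*}|\le\sum_Sa_S$. Summing over $M^*$ costs a further factor of at most $m$. ∎

**Aggregating Explanations.** In the Gaussian model of Srinivasan et al. (2025), the pooled log-likelihood ratio is a fixed multiple of $X_\emptyset$. Suppose that the overlap structure is known and has $m$ patterns. Theorem 1 recovers the pooled belief from $m^{\ln\ln n+O(1)}$ shared signals, using only additions and subtractions. If each of these signals is reported with error at most $\delta$, then the error in $X_\emptyset$ is at most $\delta\,m^{\ln\ln n+O(1)}$.

## 7 Conclusion and Future Work

We have determined the worst-case size of an inclusion–exclusion sieve up to a polynomial factor. Extracting residuals recursively, with the order of the experts chosen afresh in each branch, gives size $m^{\ln\ln m+O(1)}$. Random patterns at many densities show that no sieve, and hence no abstract tube, can improve on this by more than a polynomial factor.

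Two questions remain. First, our lower bound uses both the signs and the Bonferroni inequalities. For unrestricted formulas, and for Möbius functions of lattices, the answer still lies between $m^{2-\varepsilon}$ and $m^{\ln\ln m+O(1)}$. Theorem 2 shows that a polynomial bound for general formulas would require formulas that are not sieves. Second, the sets in a residual tree need not form a simplicial complex, and we do not know whether abstract tubes can attain the bound of Theorem 1.

## Appendix A: Proofs

**Theorem 1.** *Every overlap structure with $n$ experts and at most $m$ patterns has a sieve with weights in $\{0,1\}$ and size at most $m^{\ln\Gamma+O(1)}$. Given $\mathcal V$, such a sieve can be computed deterministically in time $m^{\ln\Gamma+O(1)}$.*

*Proof.* By Lemma 1, it suffices to count the nodes of the tree built in Section 4.2. If $\Gamma=1$, then $n<4L$, and there are at most $2^n\le m^4$ nodes. Assume from now on that $\Gamma\ge2$.

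Put $B_\gamma=\lfloor2^{\gamma+1}L\rfloor$. Let $t_\gamma=\lceil L/\gamma\rceil$ for $1\le\gamma<\Gamma$, and let $t_\Gamma=0$. Every node of depth at least $t_\gamma$ has a pruned list with at most $B_\gamma$ members. For $\gamma<\Gamma$ this is Lemma 2, and for $\gamma=\Gamma$ it follows from $n<2^{\Gamma+1}L$.

Let $N(t)$ be the number of nodes of depth at most $t$. For $2\le\gamma\le\Gamma$, put $k_\gamma=t_{\gamma-1}-t_\gamma\ge0$. Applying Lemma 1 to the nodes of depth $t_\gamma$ gives

$$N(t_{\gamma-1})\le N(t_\gamma)\sum_{i=0}^{k_\gamma}\binom{B_\gamma}i .$$

In the same way, the total number $N$ of nodes is at most $2^{B_1}N(t_1)$. Also $N(t_\Gamma)=1$.

For $0<x\le1$, we have $\sum_{i\le k}\binom Bi\le x^{-k}(1+x)^B\le x^{-k}e^{xB}$. Use this with $x=2^{-\gamma}\gamma^{-2}$, and write $h(\gamma)=\gamma+2\log\gamma$. Then

$$\log N\le4L+\sum_{\gamma=2}^{\Gamma}\Big(k_\gamma h(\gamma)+\frac{2L\log e}{\gamma^2}\Big)=\sum_{\gamma=2}^{\Gamma}k_\gamma h(\gamma)+O(L).$$

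We have $h(2)=4$ and $h(\gamma+1)-h(\gamma)\le1+3/\gamma$. Summing by parts, and using $t_\Gamma=0$, gives

$$\begin{aligned}\sum_{\gamma=2}^{\Gamma}k_\gamma h(\gamma)&=4t_1+\sum_{\gamma=2}^{\Gamma-1}t_\gamma\big(h(\gamma+1)-h(\gamma)\big)\\&\le4(L+1)+\sum_{\gamma=2}^{\Gamma-1}\Big(\frac L\gamma+1\Big)\Big(1+\frac3\gamma\Big)\\&\le L\ln\Gamma+O(L+\Gamma).\end{aligned}$$

Since $\Gamma\le L$, we conclude that $N\le m^{\ln\Gamma+O(1)}$.

Each node makes at most $n\Gamma$ promotions, and each promotion can be found by scanning $\mathcal V$. The time per node is therefore polynomial in $m$. ∎

**Theorem 2.** *There is an overlap structure with $n$ experts and at most $m$ patterns for which every sieve has size at least $m^{\ln\Gamma-O(1)}$.*

*Proof.* Every sieve has size at least $1$, so the claim is trivial when $\Gamma<98$. Assume that $\Gamma\ge98$. Then $L\ge98$, and

$$L':=L-4\log L-3$$

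is positive. For each integer $\gamma$ with $49\le\gamma\le\Gamma/2$, define

$$\kappa_\gamma=\lceil\sqrt\gamma\,\rceil,\qquad b_\gamma=2^{-\gamma-\kappa_\gamma},\qquad D_\gamma=\Big\lfloor\frac{L'}{\gamma+\kappa_\gamma+12}\Big\rfloor .$$

We have $D_\gamma\le L$. Since $\gamma+\kappa_\gamma\le\Gamma$, we also have $b_\gamma n\ge L$.

*Constructing one test.* Fix $\gamma$ with $D:=D_\gamma\ge2$, and fix $\beta\in[b_\gamma,2b_\gamma]$. Put $\eta=2^{-6D}$ and

$$J=\lceil6L^2\rceil\,\eta^{-2}b_\gamma^{-D}=\lceil6L^2\rceil\,2^{(\gamma+\kappa_\gamma+12)D}\le8L^2\,2^{L'}=\frac m{L^2}.$$

Sample $J$ independent subsets of $[n]$, each containing every expert independently with probability $\beta$.

For a fixed $S$ with $|S|\le D$, the number of samples containing $S$ is binomial with mean $J\beta^{|S|}\ge6L^2\eta^{-2}$. The Chernoff bound states that, for $0<\eta\le1$, a binomial variable with mean $\lambda$ differs from $\lambda$ by more than $\eta\lambda$ with probability at most $2e^{-\eta^2\lambda/3}$. Here this probability is at most $2e^{-2L^2}$.

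There are at most $(n+1)^D\le2^{L(L+1)}\le e^{L^2}$ choices of $S$. In addition, the probability that some sample is empty is at most $Je^{-\beta n}\le2^Le^{-L}$. Since $2e^{-L^2}+(2/e)^L<1$, there is a $(\beta,D)$-test with at most $m/L^2$ members.

*Assembling the overlap structure.* For each $\gamma$ with $D_\gamma\ge2$, take the $D_\gamma$ tests required by Lemma 3. Let $\mathcal V$ be the family of all their members. There are at most $L$ values of $\gamma$ and at most $L$ tests for each, so $|\mathcal V|\le m$.

*Bounding the size.* Fix any sieve for $\mathcal V$. For every integer $\gamma$ with $49\le\gamma\le\Gamma/2$,

$$\sigma(\gamma)\ge\Big(1-\frac6{\kappa_\gamma}\Big)\frac{L'}{\gamma+\kappa_\gamma+12}-2 .$$

If $D_\gamma\ge2$, this follows from Lemma 3. If $D_\gamma<2$, the right side is negative.

For $\gamma\ge49$, we have $6/\kappa_\gamma\le6/\sqrt\gamma$ and $(\kappa_\gamma+12)/\gamma\le3/\sqrt\gamma$. Hence

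$$\sigma(\gamma)\ge\frac{L'}\gamma-\frac{9L'}{\gamma^{3/2}}-2 .$$

By (2), and since $\Gamma\le L$,

$$\log\sum_Sa_S\ \ge\sum_{\gamma=49}^{\lfloor\Gamma/2\rfloor}\sigma(\gamma)\ \ge\ L'\ln\Gamma-O(L).$$

Finally, $(L-L')\ln\Gamma=O(\log^2L)=O(L)$. The sieve therefore has size at least $2^{L\ln\Gamma-O(L)}=m^{\ln\Gamma-O(1)}$. ∎
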